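\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{repone}{Theorem \ref{t1}}
\newtheorem*{reptwo}{Theorem \ref{t2}}

\title{Edge-connectivity between edge-ends via maximal families of regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textit{edge-ends} of an infinite graph are the classes of rays that no finite set of edges can tell apart. Aurichi and Real proved that they may serve as terminals in the Lov\'asz-Cherkassky Theorem and in the edge version of the Erd\H{o}s-Menger Theorem. They reduced both statements to the known theorems for vertex terminals, due to Jo\'o and to Aharoni and Berger, by means of line graphs, envelopes, normal trees and a linking lemma for arbitrary sets of edge-ends. We give a short and elementary reduction that needs none of these tools. It consists in taking any maximal family of disjoint connected vertex sets, each having a finite boundary linked to a single terminal. The argument also allows the two sets in the Mengerian result to mix vertices and edge-ends.
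\end{abstract}

\section{Introduction}

Graphs in this paper may be infinite and may have parallel edges, but they have no loops. We fix such a graph $G=(V,E)$. The \textbf{cut} $\delta(X)$ of a set $X\subseteq V$ consists of the edges with exactly one endvertex in $X$, and we put $d(X)=|\delta(X)|$. A \textbf{ray} is a one-way infinite path and a \textbf{double ray} is a two-way infinite one; the rays contained in either are its \textbf{tails}. An edge set \textbf{lies on} a family of edge-disjoint paths if it consists of one edge from each of them.

The ends of a graph, in the sense of Halin \cite{halin}, make it possible to treat a ray as a path that arrives at a point at infinity. One can then ask which path-packing theorems survive when such points are terminals. For Menger's Theorem, answers were given by Polat \cite{polat} and by Bruhn, Diestel and Stein \cite{bds}. The theorem of Lov\'asz \cite{lovasz} and Cherkassky \cite{cherkassky} on edge-disjoint $T$-paths was extended by Jo\'o \cite{joo} to all infinite graphs with vertex terminals, and by Jacobs, Jo\'o, Knappe, Kurkofka and Melcher \cite{jacobs} to locally finite graphs with ends. Aurichi and Real \cite{ar} unified these two extensions in the following result, which we prove anew at the end of Section \ref{s2}:

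\begin{theorem}[Lov\'asz-Cherkassky with edge-ends, \cite{ar}]\label{t1}
Let $T$ be a discrete subspace of $\hat E(G)=V\cup\Omega_E(G)$ such that no set $X\subseteq V$ with $T\subseteq\overline X$ has a finite odd cut. Then $G$ has a family $\mathcal P$ of edge-disjoint $T$-paths with the following property: for each $t\in T$, some cut separating $t$ from $T\setminus\{t\}$ lies on the family $\mathcal P_t$ of those paths in $\mathcal P$ that have $t$ as an endpoint.
\end{theorem}

We postpone the definition of the paths to Section \ref{s2} and explain the other terms now. Given a finite $F\subseteq E$, every ray has a tail in exactly one component of $G-F$. Following Hahn, Laviolette and \v{S}ir\'a\v{n} \cite{hls}, two rays are \textbf{edge-equivalent} if they select the same component for every finite $F$. The equivalence classes are the \textbf{edge-ends} of $G$, and they form the set $\Omega_E(G)$. We write $C(F,\omega)$ for the vertex set of the component selected by the rays of $\omega$.

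The elements of $\hat E(G)$ are called \textbf{points}. In the topology of $\hat E(G)$ the vertices are isolated, and the basic neighborhoods of an edge-end $\omega$ are the sets
$$\hat E(F,\omega)=C(F,\omega)\cup\{\eta\in\Omega_E(G):C(F,\eta)=C(F,\omega)\},\qquad F\subseteq E\text{ finite}.$$
A vertex \textbf{lives in} a set $X\subseteq V$ if it belongs to $X$. An edge-end $\omega$ \textbf{lives in} $X$ if $C(F,\omega)\subseteq X$ for some finite $F\subseteq E$. A cut $\delta(Z)$, finite or infinite, \textbf{separates} a set $A$ of points from a set $B$ of points if every point of $A$ lives in $Z$ and every point of $B$ lives in $V\setminus Z$. The second main result of \cite{ar} is the case $A,B\subseteq\Omega_E(G)$ of the statement below, which we prove in Section \ref{s3}:

\begin{theorem}[Erd\H{o}s-Menger with edge-ends]\label{t2}
If $A,B\subseteq\hat E(G)$ satisfy $\overline A\cap B=\emptyset=A\cap\overline B$, then some cut separating $A$ from $B$ lies on a family of edge-disjoint $A$--$B$ paths.
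\end{theorem}

When all terminals are vertices, Theorems \ref{t1} and \ref{t2} are the theorems of Jo\'o \cite{joo} and of Aharoni and Berger \cite{ab}. We quote these two results, as \cite{ar} does, and use nothing else. What we simplify is the passage from vertices to edge-ends, which is the subject of \cite{ar}.

As in \cite{jacobs} and \cite{ar}, the plan is to surround the terminal edge-ends by disjoint sets with finite cuts, to pack finite paths between these sets, and to prolong the paths inside them. In \cite{jacobs} the set $T$ is countable, so the sets can be chosen one after another, each having finitely many predecessors to avoid. For arbitrary graphs, \cite{ar} finds them in the line graph, using the envelopes of Kurkofka and Pitz \cite{kp}, the approximation by normal trees of Kurkofka, Melcher and Pitz \cite{kmp} and, for Theorem \ref{t2}, a separation theorem of Polat \cite{polat}. The prolongation then comes from a Menger-type lemma for an arbitrary set of edge-ends, whose proof combines a limit construction with two rerouting arguments.

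Our proofs replace all this by a maximal choice. However many disjoint connected sets have been chosen, a finite cut splits only finitely many of them, so there is room for one more (Lemma \ref{room}). For a discrete $T$, a maximal family therefore captures every terminal edge-end. In Theorem \ref{t2} it may miss some, but it turns out that these need not be captured: the cut obtained from the family already puts them on the correct side. In both cases, each chosen set has to be linked to one edge-end only.

\section{Linked regions and connecting paths}\label{s2}

In this section we define the paths in Theorems \ref{t1} and \ref{t2}, prove the two lemmas common to both results, and deduce the first one. For disjoint $U,W\subseteq V$, a $U$--$W$ \textbf{path} is a finite path from $U$ to $W$ with no inner vertex in $U\cup W$. We use the theorem of Aharoni and Berger in its standard edge form (see also \cite[Section 3]{joo}, after identifying each of $U$ and $W$ to a vertex):

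\begin{theorem}[\cite{ab}, Erd\H{o}s-Menger Theorem for edges]\label{menger}
For disjoint $U,W\subseteq V$, there is a set $Z$ with $U\subseteq Z\subseteq V\setminus W$ such that $\delta(Z)$ lies on a family of edge-disjoint $U$--$W$ paths.
\end{theorem}

This theorem and Theorem \ref{joo} below are often phrased with an edge set $S$ that lies on the paths and leaves no $U$--$W$ path in $G-S$. To recover our form, let $Z$ be the set of vertices reachable from $U$ in $G-S$. Then $\delta(Z)\subseteq S$ and each of the paths meets $\delta(Z)$, so $S=\delta(Z)$.

A vertex $v$ \textbf{edge-dominates} an edge-end $\omega$ if $v\in C(F,\omega)$ for all finite $F\subseteq E$, that is, if $\omega\in\overline{\{v\}}$. As in \cite{ar}, a path may arrive at $\omega$ through such a vertex:

\begin{definition}[Connecting paths]\label{paths}
A finite path, ray or double ray $P$ has two \textbf{extremities}, each being an endvertex or a tail. An endvertex \textbf{represents} itself and any edge-end that it edge-dominates, and a tail represents its edge-end. We call $P$ an $x$--$y$ \textbf{path} if one extremity represents $x$ and the other represents $y$. In this case $x$ and $y$ belong to the closure $\overline P$ of $V(P)$.
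\begin{itemize}
\item A $T$-\textbf{path} with \textbf{endpoints} $s\neq t$ is an $s$--$t$ path $P$ such that $\overline P\cap T=\{s,t\}$.
\item If $A\cup B$ contains an edge-end, an $A$--$B$ \textbf{path} is an $a$--$b$ path with $a\in A$ and $b\in B$.
\end{itemize}
\end{definition}

A \textbf{region} is a nonempty set $C\subseteq V$ such that $G[C]$ is connected and $\delta(C)$ is finite. We shall need three simple facts:
\begin{itemize}
\item[(F1)] The sets in which a point $x$ lives are nonempty, and they are closed under supersets and finite intersections. A set $X\subseteq V$ meets all of them if and only if $x\in\overline X$.
\item[(F2)] If $\delta(X)$ is finite, then every point lives in $X$ or in $V\setminus X$. If an edge-end $\omega$ lives in such an $X$, then it lives in a region $C\subseteq X$ with $\delta(C)\subseteq\delta(X)$, namely $C(\delta(X),\omega)$.
\item[(F3)] If an edge-end $\omega$ is not in the closure of $B\subseteq\hat E(G)$, then $\omega$ lives in a region in which no point of $B$ lives.
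\end{itemize}
Indeed, (F1) follows from $C(F\cup F',\omega)\subseteq C(F,\omega)\cap C(F',\omega)$. For (F2), each component of $G-\delta(X)$ lies on one side of the cut. For (F3), the points of $\hat E(F,\omega)$ are exactly those living in the region $C(F,\omega)$.

The next notion adapts the boundary-linked sets of Thomassen \cite{thomassen} to Definition \ref{paths}:

\begin{definition}[Linked regions]\label{linked}
A region $C$ is \textbf{linked to} an edge-end $\omega$ if $\omega$ lives in $C$ and $G[C]$ contains an edge-disjoint family $(Q_e)_{e\in\delta(C)}$ as follows: each $Q_e$ starts at the endvertex of $e$ in $C$, and it is either a ray of $\omega$ or a finite, possibly trivial, path ending at a vertex that edge-dominates $\omega$.
\end{definition}

Such regions are used in the following way. Let $\mathcal C$ be a family of disjoint regions, each linked to some edge-end. Let $\mathcal P'$ be a family of edge-disjoint nontrivial finite paths, none of which has an inner vertex in $\bigcup\mathcal C$ or both endvertices in the same member of $\mathcal C$. Whenever one of these paths has an endvertex in some $C\in\mathcal C$, its edge $e$ at that vertex belongs to $\delta(C)$, and we append $Q_e$ there. The new extremity represents the edge-end to which $C$ is linked. We call the resulting family of paths the \textbf{prolongation} of $\mathcal P'$. It is edge-disjoint, since each $Q_e$ is used at most once and no edge of a path in $\mathcal P'$ lies inside a member of $\mathcal C$.

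Linked regions are found by the familiar method of joining nested minimum cuts. For locally finite graphs, the lemma below follows from Bruhn and Stein \cite[Lemma 10]{bs}. For undominated edge-ends it follows from Pitz and Real \cite[Lemmas 3.1 and 4.1]{pr}, who use the same method. We include a full proof.

\begin{lemma}\label{link}
Every set in which an edge-end $\omega$ lives includes a region linked to $\omega$.
\end{lemma}
\begin{proof}
Call a region $C$ \textit{tight} if $\omega$ lives in $C$ and $d(C)\le d(Y)$ for all $Y\subseteq C$ in which $\omega$ lives. Every set in which $\omega$ lives includes a tight region: among its subsets in which $\omega$ lives, choose one whose cut has minimum size, which is finite, and apply (F2). So it suffices to show that every tight region $C_0$ is linked to $\omega$, and we may assume $\delta(C_0)\ne\emptyset$. We first observe:
\begin{itemize}
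\item[$(*)$] If $C$ is tight, $D\subseteq C$ and $\omega\in\overline D$, then there is a family of edge-disjoint $(V\setminus C)$--$D$ paths whose first edges are precisely the edges of $\delta(C)$.
\end{itemize}
Indeed, Theorem \ref{menger} gives a set $Y$ with $D\subseteq Y\subseteq C$ whose cut lies on a family of edge-disjoint $(V\setminus C)$--$D$ paths. Each of them begins with an edge of $\delta(C)$, so $\delta(Y)$ is finite. Since $V\setminus Y$ misses $D$, the edge-end $\omega$ lives in $Y$ by (F1) and (F2). Hence there are $d(Y)\ge d(C)$ paths, which proves $(*)$.

If a vertex $v$ edge-dominates $\omega$, then $v\in C_0$. We apply $(*)$ to $C_0$ and $\{v\}$, delete the first vertex of each path, and are done.

Otherwise, $\omega$ lives in the complement of every finite vertex set. Only finitely many vertices of a region have a neighbor outside it. We can therefore choose tight regions $C_0\supseteq C_1\supseteq\cdots$ such that no vertex of $C_{n+1}$ has a neighbor outside $C_n$. The set $\bigcap_n C_n$ contains all neighbors of its vertices, and it is a proper subset of the connected set $C_0$ because $\delta(C_0)\neq\emptyset$. Hence $\bigcap_n C_n=\emptyset$.

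Let $\mathcal Q_n$ be the family given by $(*)$ for $C_n$ and $C_{n+1}$. Each of its paths begins in an edge of $\delta(C_n)$, runs through the layer $C_n\setminus C_{n+1}$, and ends in an edge of $\delta(C_{n+1})$. For $e\in\delta(C_0)$, take the path of $\mathcal Q_0$ that begins with $e$, then the path of $\mathcal Q_1$ that begins with the last edge of the previous one, and so on. As the layers are disjoint, the inner vertices of these paths follow one another along a ray $Q_e$ in $G[C_0]$, which has a tail in every $C_n$. By induction on $n$, distinct edges $e$ lead to distinct paths of $\mathcal Q_n$, so these rays are edge-disjoint. Finally, given a finite $F\subseteq E$, some $C_n$ contains no endvertex of an edge in $F$. Then $C_n$ is connected in $G-F$ and contains tails of $Q_e$ and of the rays of $\omega$. Thus $Q_e\in\omega$.
\end{proof}

The second lemma is what makes a maximal choice sufficient. A similar count, for a finite separator and a disjoint family of rays, is used in the construction of envelopes \cite{kp}. Here we apply it directly to the regions we are looking for.

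\begin{lemma}\label{room}
Let $\mathcal C$ be a family of disjoint regions, and let $\omega$ be an edge-end living in none of them. Suppose that $\omega$ lives in a set $Y\subseteq V$ that has a finite cut and includes no member of $\mathcal C$. Then $Y\setminus\bigcup\mathcal C$ includes a region linked to $\omega$.
\end{lemma}
\begin{proof}
A member of $\mathcal C$ that meets $Y$ also meets $V\setminus Y$. Being connected, it contains both endvertices of an edge of $\delta(Y)$. Since the members are disjoint, only finitely many of them meet $Y$. By (F2), $\omega$ lives in the complement of each of these. By (F1) it lives in $Y\setminus\bigcup\mathcal C$, and Lemma \ref{link} applies.
\end{proof}

To finish the section, we recall the vertex case of Theorem \ref{t1} and deduce the general one. The statement is trivial for $|T|\le1$, and parallel edges are allowed in it.

\begin{theorem}[\cite{joo}, Theorem 1.2]\label{joo}
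Let $H$ be a graph and let $T\subseteq V(H)$ be such that no vertex set including $T$ has a finite odd cut. Then there are a family $\mathcal P$ of edge-disjoint $T$-paths and sets $Z_t\subseteq V(H)$ with $Z_t\cap T=\{t\}$ such that $\delta(Z_t)$ lies on $\mathcal P_t$ for every $t\in T$.
\end{theorem}

\begin{repone}
Let $T\subseteq\hat E(G)$ be discrete, and suppose that no $X\subseteq V$ with $T\subseteq\overline X$ has a finite odd cut. Then there is a family $\mathcal P$ of edge-disjoint $T$-paths such that, for each $t\in T$, some cut separating $t$ from $T\setminus\{t\}$ lies on $\mathcal P_t$.
\end{repone}
\begin{proof}
Call a region \textit{good} if it is linked to an edge-end of $T$ and no other point of $T$ lives in it. By Zorn's Lemma, there is a maximal family $\mathcal C$ of disjoint good regions.

Every edge-end $\omega\in T$ lives in a member of $\mathcal C$. Suppose not. By discreteness and (F3), there is a region $Y$ in which $\omega$ lives but no other point of $T$ does. Then $Y$ includes no member of $\mathcal C$, because a point of $T\setminus\{\omega\}$ lives in each member. So Lemma \ref{room} yields a good region disjoint from $\bigcup\mathcal C$, contrary to maximality.

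For an edge-end $t\in T$, let $C_t$ be the member of $\mathcal C$ in which it lives; this region is linked to $t$. For a vertex $t\in T$, put $C_t=\{t\}$. These sets are pairwise disjoint. Form a graph $H$ by contracting each $C_t$ to a vertex named $t$, keeping parallel edges and deleting loops. A vertex set of $H$ has the same cut as its preimage in $G$. If it includes $T$, then its preimage $X$ includes every $C_t$, so that $T\subseteq\overline X$. Hence Theorem \ref{joo} applies to $H$ and $T$, giving a family $\mathcal P'$ and sets $Z_t$.

Read in $G$, a path of $\mathcal P'$ with endpoints $s$ and $t$ goes from $C_s$ to $C_t$ and has no inner vertex in any $C_u$. Let $\mathcal P$ be the prolongation of $\mathcal P'$ with respect to $\mathcal C$. It turns such a path into an $s$--$t$ path $P$ that avoids $C_u$ for every $u\in T\setminus\{s,t\}$. By (F1), $\overline P\cap T=\{s,t\}$, so $P$ is a $T$-path with the same endpoints. Finally, the preimage of $Z_t$ includes $C_t$ and misses all other $C_u$, so its cut separates $t$ from $T\setminus\{t\}$. This cut lies on $\mathcal P'_t$ and hence on $\mathcal P_t$, because the prolongation adds no edge of $H$.
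\end{proof}

\section{Cuts between topologically separated sets}\label{s3}

We now turn to Theorem \ref{t2}, first comparing its conclusion with the one in \cite{ar}. For $A,B\subseteq\Omega_E(G)$, the result is stated there in terms of the following objects:

\begin{definition}[\cite{ar}, Definition 3.8]\label{separator}
An edge set $S$ is an $A$--$B$ \textbf{separator} if it meets every double ray that is an $A$--$B$ path and each $\omega\in A\cup B$ has a set $C(F,\omega)$, with $F$ finite, that spans no edge of $S$.
\end{definition}

Every cut $\delta(Z)$ that separates $A$ from $B$ in our sense is such a separator. By (F1), each $A$--$B$ path meets both $Z$ and $V\setminus Z$, so it contains an edge of $\delta(Z)$. Moreover, each $\omega\in A\cup B$ has a set $C(F,\omega)$ on one side of the cut.

As $A$ and $B$ need not be discrete, a maximal family of regions may now leave some of their edge-ends uncovered. The last paragraph of the proof shows that this does no harm.

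\begin{reptwo}
If $A,B\subseteq\hat E(G)$ satisfy $\overline A\cap B=\emptyset=A\cap\overline B$, then some cut separating $A$ from $B$ lies on a family of edge-disjoint $A$--$B$ paths.
\end{reptwo}
\begin{proof}
An \textit{$A$-region} is a region that is linked to an edge-end of $A$ and in which no point of $B$ lives. We define \textit{$B$-regions} symmetrically; no region is of both kinds. Let $\mathcal C$ be a maximal family of disjoint regions, each an $A$-region or a $B$-region. Let $U$ be the union of $A\cap V$ with the $A$-regions in $\mathcal C$, and let $W$ be the union of $B\cap V$ with the $B$-regions in $\mathcal C$. These two sets are disjoint.

By Theorem \ref{menger}, there is a set $Z$ with $U\subseteq Z\subseteq V\setminus W$ whose cut lies on a family of edge-disjoint $U$--$W$ paths. The prolongation $\mathcal P$ of this family consists of edge-disjoint $A$--$B$ paths. The cut $\delta(Z)$ also lies on $\mathcal P$, since each added edge has both endvertices in $U$ or both in $W$. It remains to show that $\delta(Z)$ separates $A$ from $B$. By symmetry, and as $A\cap V\subseteq Z$, it suffices to prove that every edge-end $\omega\in A$ lives in $Z$.

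By (F3), $\omega$ lives in a region $X$ in which no point of $B$ lives. Then all points of $B$ live in $V\setminus X$, so every path of $\mathcal P$ has a vertex outside $X$. Each path of $\mathcal P$ that meets $X$ thus contains an edge of $\delta(X)$, and there are at most $d(X)$ such paths. Since $\delta(Z)$ lies on $\mathcal P$, only finitely many of its edges have an endvertex in $X$. Consequently, $Y=X\setminus Z$ has a finite cut.

Suppose that $\omega$ lives in $Y$. The $A$-regions in $\mathcal C$ are disjoint from $Y$, so none of them is included in $Y$ and $\omega$ lives in none of them. No $B$-region is included in $Y$, by the choice of $X$, and $\omega$ lives in no $B$-region, by definition. Lemma \ref{room} now gives a region in $Y\setminus\bigcup\mathcal C$ linked to $\omega$. Being a subset of $X$, it is an $A$-region, which contradicts the maximality of $\mathcal C$. Hence $\omega$ lives in $V\setminus Y$ by (F2), and therefore in $X\setminus Y\subseteq Z$ by (F1).
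\end{proof}

\begin{corollary}\label{minmax}
For $A$ and $B$ as in Theorem \ref{t2}, the largest cardinality of a family of edge-disjoint $A$--$B$ paths equals the least cardinality of an edge set meeting all $A$--$B$ paths. The latter is attained by a cut separating $A$ from $B$.
\end{corollary}
\begin{proof}
An edge set that meets every member of an edge-disjoint family of paths is at least as large as that family. The cut and the family from Theorem \ref{t2} have the same cardinality.
\end{proof}

In particular, the corollary applies when $A$ is a set of vertices, $B$ is a set of edge-ends and finitely many edges separate them. That case is Lemma 2.8 of \cite{ar}, the linking lemma on which both original proofs depend. Here it is obtained as a consequence.

\end{document}
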